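\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\Ess}{\mathcal{E}}

\begin{document}

\title{Guarding a Simple Polygon with Two Points in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a simple polygon $P$ with $n$ vertices, we ask whether two points
together see all of $P$. This is the art gallery problem for two guards.
The best known running time has been $O(n^4)$ since 1991. We present a
deterministic algorithm that finds two such points, or reports that there
are none, in $O(n^2 2^{\alpha(n)}\log^3 n)$ time, where $\alpha$ is the
inverse Ackermann function. No general position assumption is made.
\end{abstract}

\section{Introduction}
Placing guards so that they see a whole region is one of the classical
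tasks of computational geometry. Klee asked in 1973 how many guards a
gallery with $n$ walls may need, and Chv\'atal~\cite{Chvatal} showed that
the answer is $\lfloor n/3\rfloor$. The algorithmic form of the question
is the \emph{art gallery problem}.

The problem is defined as follows. Two points of a simple polygon $P$
\emph{see} each other if the segment between them lies in $P$. Given $P$
with $n$ vertices and an integer $k$, we want $k$ points of $P$, called
\emph{guards}, such that every point of $P$ is seen by one of them.
Equivalently, we want to write $P$ as a union of $k$ star-shaped sets.
When $k$ is part of the input, the problem is NP-hard~\cite{LeeLin} and
even $\exists\mathbb{R}$-complete~\cite{AAM}. Real algebraic geometry
gives an $n^{O(k)}$-time algorithm~\cite{EH}, and there is no
$f(k)\,n^{o(k/\log k)}$-time algorithm unless the Exponential Time
Hypothesis fails~\cite{BM}.

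For $k=1$, Lee and Preparata~\cite{LP} solved the problem in $O(n)$ time.
For $k=2$, Belleville~\cite{Bel91,Bel92} gave an $O(n^4)$-time algorithm.
To our knowledge this bound has not been improved. It is the bound quoted
in the recent account of exact algorithms by Meijer and
Miltzow~\cite{MM}, and Belleville's algorithm is the first step of the
two-watchman algorithm of Nilsson and Packer~\cite{NP}.

Two guards are harder to place than one because they may share an edge,
each seeing only a part of it. This ties their positions together by
nonlinear constraints. Indeed, there is a polygon with rational vertices
whose only pair of guards has irrational coordinates~\cite{MM}. The two
star-shaped sets may overlap, so the problem also differs from
\emph{partitioning} a polygon into star-shaped pieces, which can be done
optimally in polynomial time~\cite{ABNZ}.

In this paper, we solve the problem for $k=2$ in
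$O(n^2 2^{\alpha(n)}\log^3 n)$ time and $O(n\log n)$ space, on a real RAM
with square roots. We first show that each guard can be placed on the
extension of an edge, and that a given pair of extensions can be tested in
near-linear time. The main part of the paper shows that only
$O(n\log^2 n)$ of the quadratically many pairs have to be tested. We do
not prove a matching lower bound, and we leave open whether subquadratic
time is possible.

\section{Preliminaries}
Let $P$ be a closed simple polygon with $n$ vertices, none of angle $\pi$,
and let $\bd P$ be its boundary. We triangulate $P$ once at the start.
Topological notions are relative to $P$. The shortest path in $P$ from $x$
to $y$, or \emph{geodesic}, is denoted by $\pi(x,y)$. A geodesic can be
extended beyond either end until it ends on $\bd P$. Throughout the paper,
a set is called \emph{convex} if it contains the geodesic between any two
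of its points.

The set $V(x)$ of points seen by $x$ is closed and convex, and visibility
is a closed relation on $P\times P$. A pair $(g_1,g_2)$ is a
\emph{guarding pair} if $V(g_1)\cup V(g_2)=P$. We use the result of Guibas
et al.~\cite{GHLST} that the shortest path map of a point $x$, and with it
$V(x)$, can be computed in $O(n)$ time in a triangulated polygon.

Let $R\subseteq P$ be a simple polygon bounded by a segment $s$ and an arc
of $\bd P$, such that the angles of $R$ at both ends of $s$ are less than
$\pi$. We call the open set $O=R\setminus s$ a \emph{pocket}, the segment
$s(O)=s$ its \emph{window}, and the open arc $I(O)=O\cap\bd P$ its
\emph{arc}. A window is allowed to touch $\bd P$, or to run along it, on
the side away from the pocket. Pockets behave much like open half-planes.

\begin{lemma}\label{lem:pocket}
Let $O$ and $O'$ be pockets.
\begin{enumerate}[(a)]
\item Both $O$ and $P\setminus O$ are convex. Hence every geodesic meets
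  $O$ in a prefix or a suffix, which may be empty or the whole geodesic.
\item If $z\in s(O)$ and $y\in O$, then
  $\pi(z,y)\setminus\{z\}\subseteq O$.
\item If $I(O)\subseteq I(O')$, then $O\subseteq O'$.
\item Suppose that $O\not\subseteq O'$, and that $g$ is in the relative
  interior of a subsegment of $s(O)$ that avoids $O'$. Then $g$ is not in
  the closure of $O\cap O'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=s(O)$ and $R=O\cup s$. A path that leaves $R$ or $P\setminus O$ and
comes back can be shortened along $s$, so these two sets are convex. A
geodesic in $R$ turns only at reflex vertices of $R$, and none of these is
on $s$. Hence, if a point of the geodesic other than its ends lies on $s$,
then the whole geodesic lies on $s$. This proves (a) and (b).

Every point of $O\setminus I(O)$ lies on a segment in $O$ that is parallel
to $s$ and has both ends in $I(O)$. So (c) follows from the convexity of
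$O'$.

For (d), take $y\in O\setminus O'$. The geodesic triangle spanned by $y$
and the subsegment lies in the convex set $P\setminus O'$. By (b), it
contains a neighborhood of $g$ in $R$.
\end{proof}

The components of $P\setminus V(x)$ are pockets, which we call the
\emph{pockets of $x$}. The window of such a pocket lies on a ray from $x$
and is visible from $x$. Its end nearer to $x$ is a reflex vertex $v$,
called the \emph{apex}. The pocket consists of the points $y$ for which
$\pi(x,y)$ makes its first turn at $v$. Near $v$ it is a wedge between the
window and one of the two edges at $v$, the \emph{hidden edge}.

Two pockets with the same apex $v$ and the same hidden edge are nested.
Indeed, if $y$ is in the pocket with the narrower wedge, then $\pi(v,y)$
enters the other pocket at once by Lemma~\ref{lem:pocket}(b), and it stays
there by Lemma~\ref{lem:pocket}(a). The widest such pocket is the one
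whose window extends the other edge $e$ at $v$. It is a pocket of every
relative interior point of $e$, and we call it an \emph{edge pocket}.

Let $\Ess$ be the set of inclusion-maximal edge pockets, which we call
\emph{essential}. They correspond to the essential cuts of watchman
routes~\cite{CN} and to the non-redundant components of~\cite{DHN}. There
are $O(n)$ of them, and they can be computed in $O(n^2)$ time. By
Lemma~\ref{lem:pocket}(c), no two of their arcs are nested. The discussion
above gives the following.

\begin{lemma}\label{lem:essential}
Every pocket of every point is contained in an essential pocket. No
essential pocket contains both points of a guarding pair.
\end{lemma}

Let $\sigma$ be a window or a diagonal of $P$, and let $O$ be a pocket. If
both ends of $\sigma$ are in $I(O)$, then $\sigma\subseteq O$. If neither
is, then $\sigma$ avoids $O$. Otherwise $\sigma$ enters $O$ at the
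crossing point of the lines through $\sigma$ and $s(O)$. Thus
$\sigma\cap O$ can be computed in $O(1)$ time.

A \emph{region} is a set obtained from $P$ by removing finitely many
pockets of points. It is closed and convex. We store only the widest
removed pocket for each apex and hidden edge. In $O(n)$ time we can then
intersect two regions, or intersect a region with a window.

The next fact is well known, and we include a proof for completeness.

\begin{lemma}\label{lem:boundary}
Two points that together see a dense subset of $\bd P$ form a guarding
pair.
\end{lemma}
\begin{proof}
Otherwise some point $x$ lies in a pocket $Q_1$ of the first point and in
a pocket $Q_2$ of the second. It suffices to show that the open set
$Q_1\cap Q_2$ meets $\bd P$. If there is a point $z\notin Q_1\cup Q_2$,
extend $\pi(z,x)$ beyond $x$ to $\bd P$. Its end lies in $Q_1\cap Q_2$ by
Lemma~\ref{lem:pocket}(a). If there is no such $z$, then an end of
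$s(Q_1)$ lies in $I(Q_2)$, and so do the points of $I(Q_1)$ near it.
\end{proof}

\section{Bipartition of the Pockets by Two Guards}
\label{sec:bipartition}
By Lemma~\ref{lem:essential}, a point sees all of $P$ if and only if it
lies in no essential pocket. We first deal with this case.

\begin{lemma}\label{lem:triple}
In $O(n^2)$ time, we can find a point that sees all of $P$, or at most
three essential pockets whose union is $P$.
\end{lemma}
\begin{proof}
If $\Ess$ is empty, any point will do. Otherwise we insert the essential
pockets one by one, and maintain a point $y$ on a window that avoids all
inserted pockets. Suppose that the next pocket $O$ contains $y$. If some
point of $s(O)$ avoids the earlier pockets, we move $y$ there. If not,
then $s(O)$ is covered by prefixes and suffixes, and hence by two earlier
pockets $O'$ and $O''$. The convex set $P\setminus(O'\cup O'')$ contains
$y\in O$ and avoids $s(O)$, so it is contained in $O$. Each insertion
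takes $O(n)$ time.
\end{proof}

From now on we assume that one guard is not enough, and we call the
pockets found in Lemma~\ref{lem:triple} \emph{special}.

We next move the two guards onto windows by choosing a guarding pair at
minimum geodesic distance. Oh et al.~\cite[Lemma~4]{OBA} use this extremal
choice to place the centers of a geodesic two-center on curves.

\begin{lemma}\label{lem:closest}
If there is a guarding pair, then there are a guarding pair $(g_1,g_2)$
and essential pockets $O'$ and $O''$ such that the geodesic
$\gamma=\pi(g_1,g_2)$ satisfies $\gamma\cap O'=\gamma\setminus\{g_1\}$ and
$\gamma\cap O''=\gamma\setminus\{g_2\}$. In particular, $g_1\in s(O')$ and
$g_2\in s(O'')$.
\end{lemma}
\begin{proof}
The guarding pairs form a compact set, so one of them minimizes the length
of $\gamma$. By our assumption, $g_1\ne g_2$. Every essential pocket that
contains $g_2$ avoids $g_1$ and meets $\gamma$ in a suffix. Suppose that
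none of these suffixes is $\gamma\setminus\{g_1\}$. Then some point
$g_1'\in\gamma\setminus\{g_1\}$ avoids all of them.

Consider a point $x$ not seen by $g_2$, and let $Q$ be the pocket of $x$
that contains $g_2$. By Lemma~\ref{lem:essential}, $g_1'\notin Q$. Hence
$\gamma$ meets $s(Q)$ at $g_1'$ or later, and $x$ sees this point. Since
$x$ also sees $g_1$ and $V(x)$ is convex, $x$ sees $g_1'$. Thus
$(g_1',g_2)$ is a closer guarding pair, a contradiction. This gives $O'$,
and $O''$ is obtained symmetrically.
\end{proof}

Each essential pocket must be avoided by one of the two guards. We will
see that the pockets can be assigned to the guards according to whether
their arcs contain a certain boundary point. We group the choices for this
point hierarchically.

The endpoints of the arcs of the essential pockets are called
\emph{breakpoints}. Number them $0,\ldots,N-1$ along $\bd P$, where
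$|\Ess|\le N=O(n)$, and let $J=\lceil\log_2N\rceil$. For $0\le j\le J$,
cut $\bd P$ at the breakpoints whose numbers are multiples of $2^j$, and
at the endpoints of the arcs of the special pockets. The resulting open
arcs are the \emph{ranges of level $j$}. There are $O(N/2^j)$ of them, and
the closure of each contains at most $2^j+1$ breakpoints. For $j<J$, a
range of level $j$ lies in one range of level $j+1$, its \emph{parent}.

Fix a range $W$ of level $j$. An essential pocket $O$ is \emph{free} for
$W$ if $I(O)\cap W=\emptyset$, \emph{full} if $W\subseteq I(O)$, and
\emph{partial} otherwise. Every special pocket is free or full. For the
full pockets, the closed arcs $\bd P\setminus I(O)$ lie in
$\bd P\setminus W$ and are not nested. So they are linearly ordered along
$\bd P\setminus W$, in the same way by their first and by their last
endpoints. We define two lists.
\begin{itemize}
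\item $L_1(W)$ consists of the pockets that are free for $W$ but not for
  its parent. If $j=J$, it consists of all free pockets.
\item $L_2(W)$ consists of the partial pockets, the first $2^{j+1}+2$ full
  pockets, and the last $2^{j+1}+2$ full pockets.
\end{itemize}
A breakpoint is an endpoint of at most two essential arcs, so both lists
have size $O(2^j)$.

A \emph{$W$-solution} is a guarding pair $(g_1,g_2)$ together with pockets
$O'\in L_1(W)$ and $O''\in L_2(W)$ such that
\begin{enumerate}[(S1)]
\item $g_1$ lies in no free pocket and $g_2$ lies in no full pocket,
\item $\pi(g_1,g_2)\setminus\{g_1\}\subseteq O'$, and
\item $g_1\in O''$ and $g_2\in s(O'')$.
\end{enumerate}

\begin{lemma}\label{lem:range}
If there is a guarding pair, then some guarding pair contains a
breakpoint, or there is a $W$-solution for some range $W$.
\end{lemma}
\begin{proof}
Take $g_1,g_2,O',O''$ from Lemma~\ref{lem:closest}, and assume that
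neither guard is a breakpoint. Extend $\pi(g_1,g_2)$ beyond $g_1$ to a
point $a\in\bd P$, and beyond $g_2$ to a point $b\in\bd P$. Let $W_a$ and
$W_b$ be ranges of level $0$ whose closures contain $a$ and $b$,
respectively.

Let $O$ be an essential pocket. If $g_1\in O$, then $g_2\notin O$. So
$a\in O$ by Lemma~\ref{lem:pocket}(a), and $W_a\subseteq I(O)$. If
$g_2\in O$, then $g_1\notin O$, so $a\notin O$. In this case $a$ is not an
endpoint of $I(O)$ either, since Lemma~\ref{lem:pocket}(b) would then
force $g_1=a$, which would be a breakpoint. Hence
$W_a\cap I(O)=\emptyset$. It follows that (S1) holds for every range that
contains $W_a$, that $O'$ is free for $W_a$, and that
$W_a\subseteq I(O'')$. The symmetric statements hold for $W_b$.

Let $j$ be the highest level at which $O'$ is free for the range
containing $W_a$, and let $W$ be this range. Let $j'$ be the highest level
at which $O''$ is free for the range containing $W_b$. By symmetry, we may
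assume that $j\ge j'$. Then $O'\in L_1(W)$, and (S1)--(S3) hold. It
remains to show that $O''\in L_2(W)$. Since $O''$ is not free for $W$,
this is clear unless $O''$ is full and $j<J$.

In that case, let $W'$ be the range of level $j+1$ that contains $W_b$.
It meets $I(O'')$, because $j+1>j'$. As $b$ lies on the arc
$\bd P\setminus I(O'')$, the closure of $W'$ contains the part of this arc
between $b$ and one of its endpoints, say the last one.

Now consider a full pocket $O$ that precedes $O''$. If $a\notin O$, then
$a$ is a common endpoint of $W$ and $I(O)$. This holds for at most one
full pocket, since the arcs are not nested. If $a\in O$, then $b\notin O$,
as otherwise $O$ would contain both guards. Then the last endpoint of
$\bd P\setminus I(O)$ lies between $b$ and the last endpoint of
$\bd P\setminus I(O'')$, and so it lies in the closure of $W'$. These last
endpoints are distinct breakpoints. Hence at most $2^{j+1}+1$ full pockets
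precede $O''$, and $O''\in L_2(W)$.
\end{proof}

Our algorithm is built from two decision procedures. The one in
Section~\ref{sec:pair} looks for a guarding pair on two given windows. The
one in Section~\ref{sec:fixed} looks for a partner of a given guard, and
returns a short certificate if there is none. In Section~\ref{sec:main} we
use these certificates to select few pairs from $L_1(W)\times L_2(W)$, and
we assemble the whole algorithm.

\section{Decision Algorithm for a Pair of Windows}
\label{sec:pair}
We first describe the part of a segment that is visible from a boundary
point. The description is essentially due to Guibas et al.~\cite{GHLST}.

\begin{lemma}\label{lem:pieces}
Let $\sigma$ be a window or a diagonal. In $O(n)$ time, we can partition
$\bd P$ into $O(n)$ points and open segments with the following property.
On each of them, either $V(x)\cap\sigma$ is always empty, or it is a
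closed interval whose ends are constant or linear fractional functions of
$x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pocket}(a), a pocket of $x$ that meets $\sigma$ contains
an end $y$ of $\sigma$. Such a pocket exists for $y$ if and only if
$\pi(x,y)$ turns, and its apex is then the first turning vertex. The
shortest path maps of the two ends of $\sigma$ partition $\bd P$ into
$O(n)$ pieces on which these data are fixed.

If both ends of $\sigma$ lie in the same pocket of $x$, then
$V(x)\cap\sigma$ is empty. Otherwise each of the at most two pockets
removes a prefix or a suffix of $\sigma$. The removed part ends where
$\sigma$ crosses the line through $x$ and the apex, and this point is a
central projection of $x$.
\end{proof}

\begin{theorem}\label{thm:pair}
Given two windows $\sigma_1$ and $\sigma_2$, we can find a guarding pair
in $\sigma_1\times\sigma_2$, or decide that there is none, in
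$O(n2^{\alpha(n)}\log n)$ time.
\end{theorem}
\begin{proof}
Parametrize $\sigma_k$ by $t_k\in[0,1]$ for $k=1,2$. Overlay the two
partitions of Lemma~\ref{lem:pieces} and keep only the open segments. For
a point $x$ on such a segment $\tau$, write
$V(x)\cap\sigma_k=[l_k(x),r_k(x)]$, with $l_k=r_k=2$ if the set is empty.
Each of these four functions is constant or linear fractional on $\tau$,
and therefore monotone.

By Lemma~\ref{lem:boundary}, the pair $(t_1,t_2)$ is guarding if and only
if, for every $\tau$, the point $t_2$ sees all $x\in\tau$ that $t_1$ does
not see. These points form the two intervals
\[
X^-_\tau(t_1)=\{x\in\tau: t_1<l_1(x)\},\qquad
X^+_\tau(t_1)=\{x\in\tau: t_1>r_1(x)\}.
\]
So the condition is that, for every $\tau$ and both signs,
\[
\sup_{x\in X^\pm_\tau(t_1)} l_2(x)\ \le\ t_2\ \le\
\inf_{x\in X^\pm_\tau(t_1)} r_2(x),
\]
where an empty interval imposes nothing. By monotonicity, each bound is a
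function of $t_1$ with $O(1)$ constant or linear fractional pieces. A
piece may be defined at a single point.

Let $F$ be the upper envelope of $0$ and all lower bounds, and let $G$ be
the lower envelope of $1$ and all upper bounds. Two pieces meet at most
twice, unless they are parts of the same function. The envelope of $O(n)$
such partial functions has $O(\lambda_4(n))=O(n2^{\alpha(n)})$ pieces, and
divide and conquer computes it in $O(\lambda_4(n)\log n)$
time~\cite{SA}. A guarding pair exists if and only if $F(t_1)\le G(t_1)$
for some $t_1$. We merge the two envelopes, and test this at each vertex
and on each open interval between vertices by solving a quadratic
inequality. If the test succeeds, we return $(t_1,F(t_1))$.
\end{proof}

\section{Decision Algorithm for a Fixed Guard}
\label{sec:fixed}
Once one guard is fixed, the other must see a finite set of boundary
points. The set of points that see a given finite set was studied by Ke
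and O'Rourke~\cite{KO}. We need a certificate when this set is empty, so
we give a direct procedure.

\begin{theorem}\label{thm:fixed}
Given $z\in P$, we can find in $O(n\log n)$ time either a point $y$ such
that $(z,y)$ is a guarding pair, or a set $X$ of $O(\log n)$ boundary
points, none of them seen by $z$, with $\bigcap_{x\in X}V(x)=\emptyset$.
The points of $X$ may be displaced by an infinitesimal amount.
\end{theorem}
\begin{proof}
Let $X_0$ be the set of the $O(n)$ vertices of the closures of the pockets
of $z$. Since $V(y)$ is closed and convex, $(z,y)$ is a guarding pair if
and only if $y$ sees all of $X_0$.

We maintain a set $X\subseteq X_0$ and a subpolygon $P'$, formed by
triangles of the triangulation, that contains $\bigcap_{x\in X}V(x)$.
Initially $X=\emptyset$ and $P'=P$. While $P'$ is not a triangle, we take
a diagonal $\sigma$ that splits its triangles in a constant
ratio~\cite{Chazelle}. We compute $V(x)\cap\sigma$ for all $x\in X_0$ by
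Lemma~\ref{lem:pieces}. If these intervals have a common point, we return
it. Otherwise there are $x,x'\in X_0$, possibly equal, with
$V(x)\cap V(x')\cap\sigma=\emptyset$, and we add them to $X$.

The pockets of $x$ and $x'$ cover $\sigma$ by prefixes and suffixes, so
two of them, $Q$ and $Q'$, cover $\sigma$. The set $P\setminus(Q\cup Q')$
is convex, avoids $\sigma$, and contains $V(x)\cap V(x')$. If it is
empty, the search is finished. Otherwise it contains a point of $s(Q)$ or
$s(Q')$, and hence an end of one of these windows by
Lemma~\ref{lem:pocket}(a). This end tells us on which side of $\sigma$ the
set lies, and we restrict $P'$ to that side. There are $O(\log n)$ such
steps, and each takes $O(n)$ time.

Now let $P'$ be a triangle. A point $x\in X_0\cap P'$ sees all of $P'$.
Any other $x\in X_0$ lies beyond one side $\sigma$ of $P'$, and it sees
$y\in P'$ if and only if the segment $xy$ meets $V(x)\cap\sigma$. So every
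set $V(x)\cap P'$ is an intersection of $O(1)$ Euclidean half-planes. In
$O(n\log n)$ time we find a point common to all these half-planes, which
we return, or three of them with no common point. In the latter case we
add the corresponding points to $X$, and then
$\bigcap_{x\in X}V(x)=\emptyset$.

A point of $X$ that is seen by $z$ is an end of the arc of a pocket of
$z$. We move it into this arc by a small amount $\varepsilon>0$. Since $P$
is compact and visibility is a closed relation, the intersection stays
empty for all sufficiently small $\varepsilon$.
\end{proof}

We treat $\varepsilon$ symbolically in the usual way~\cite{EM}. Every
later comparison that involves it is the sign of a polynomial in
$\varepsilon$ of constant degree, and we evaluate this sign for
$\varepsilon\to0^+$ in constant time. The algorithm thus runs exactly as
it would with a sufficiently small real $\varepsilon$.

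\section{Computing Two Guards of a Simple Polygon}
\label{sec:main}
In the first three subsections we fix a range $W$ of level $j$ and write
$m=2^j$. The lists $L_1(W)$ and $L_2(W)$ give $O(m^2)$ pairs of windows,
and our goal is to keep only $O(m(j+1))$ of them.

\subsection{Ordering the Positions of the First Guard}
Order $\bd P\setminus W$ counterclockwise. Let $O_1,\ldots,O_r$ be all the
free pockets in this order. Let $s_i=s(O_i)$, and let $p_i$ and $q_i$ be
the first and the last endpoint of $I(O_i)$. As the arcs are not nested,
both sequences $(p_i)$ and $(q_i)$ are strictly increasing. Put
\[
K=P\setminus(O_1\cup\cdots\cup O_r),\qquad E_i=s_i\cap K .
\]
Each $E_i$ is a segment, a point, or empty. A $W$-solution with $O'=O_i$
is said to have \emph{index} $i$. It satisfies $g_1\in E_i$ by (S1) and
(S2).

For every $O_i\in L_1(W)$, we compute $E_i$ and apply
Theorem~\ref{thm:fixed} to its endpoints. If this yields a guarding pair,
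we stop. So we may assume that in every $W$-solution, $g_1$ lies in the
relative interior of a nondegenerate segment $E_i$.

A \emph{position} is a pair $(i,g)$, where $E_i$ is nondegenerate and $g$
lies in its relative interior. We order positions first by $i$, and then
along $s_i$ from $p_i$ to $q_i$. Every $W$-solution has a position
$(i,g_1)$.

A free or partial pocket $O$ is \emph{earlier} than $O_h$ if all of
$I(O)\setminus W$ comes strictly before $q_h$. It is \emph{later} than
$O_h$ if all of $I(O)\setminus W$ comes strictly after $p_h$. Thus $O_i$
is earlier than $O_h$ for $i<h$, and later for $i>h$. For a partial pocket
$O$, the set $I(O)\setminus W$ is an initial or a final part of
$\bd P\setminus W$, possibly empty, and it contains no arc $I(O_h)$. So a
partial pocket is earlier than all free pockets or later than all of them.

\begin{lemma}\label{lem:order}
Let $z\in E_h$, and let $O$ be a pocket earlier than $O_h$ with
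$z\notin O$. Then
\begin{enumerate}[(a)]
\item $O\cap s_h$ is contained in the segment $p_hz$, and
\item $O\cap O_i\subseteq O_h$ for every $i>h$.
\end{enumerate}
Symmetrically, if $O$ is later than $O_h$ and $z\notin O$, then
$O\cap s_h\subseteq zq_h$ and $O\cap O_i\subseteq O_h$ for every $i<h$.
\end{lemma}
\begin{proof}
The set $O\cap s_h$ is a prefix or a suffix of $s_h$ that contains neither
$z$ nor $q_h$. This gives (a). For (b), let $y\in O\cap O_i$, and extend
$\pi(z,y)$ beyond $y$ to a point $y^*\in\bd P$. Since $z$ lies in neither
pocket, $y^*$ lies in both by Lemma~\ref{lem:pocket}(a). So $y^*$ comes
strictly after $p_h$ and strictly before $q_h$, that is, $y^*\in O_h$.
Now Lemma~\ref{lem:pocket}(b) gives $y\in O_h$.
\end{proof}

For a full pocket $O$, let $D(O)$ be the set of all positions. For a
partial pocket $O$, let $D(O)$ be the set of positions $(i,g)$ with
$g\in O$. By (S1) and Lemma~\ref{lem:essential},
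\begin{equation}\label{eq:forced}
g_2\notin O\quad\text{for every $W$-solution whose position is in $D(O)$.}
\end{equation}

\begin{lemma}\label{lem:prefix}
Let $O$ be a partial pocket. If $O$ is earlier than the free pockets, then
$D(O)$ is a prefix of the order of positions. If it is later, then $D(O)$
is a suffix.
\end{lemma}
\begin{proof}
By symmetry, assume that $O$ is earlier. Let $(h,z)$ be a position with
$z\notin O$, and let $(i,g)$ be a position after it. We show that
$g\notin O$. For $i=h$, this is Lemma~\ref{lem:order}(a). Let $i>h$, and
suppose that $g\in O$. As $O$ is open, there are points of $O\cap O_i$
arbitrarily close to $g$. They lie in $O_h$ by Lemma~\ref{lem:order}(b).
This contradicts Lemma~\ref{lem:pocket}(d), applied to $O_i$, $O_h$ and
the segment $E_i$.
\end{proof}

\subsection{Separating the Positions of the Second Guard}
The following lemma is the core of the algorithm. It says that if a point
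on the boundary of $K$ has no partner, then the solutions before it and
the solutions after it have their second guards in two disjoint convex
sets.

\begin{lemma}\label{lem:split}
Let $O_h\in L_1(W)$ be such that $E_h$ is nondegenerate. In $O(n\log n)$
time, we can compute two disjoint regions $\Omega^-$ and $\Omega^+$ such
that $g_2\in\Omega^-$ for every $W$-solution of index at most $h$, and
$g_2\in\Omega^+$ for every $W$-solution of index greater than $h$.
\end{lemma}
\begin{proof}
Call the two kinds of $W$-solutions \emph{left} and \emph{right}. Let $z$
be the endpoint of $E_h$ nearer to $q_h$. It belongs to no guarding pair,
so Theorem~\ref{thm:fixed} gives a set $X$ for it. For $x\in X$, let $Q$
be the pocket of $x$ that contains $z$, and let $O\supseteq Q$ be an
essential pocket. Define
\[
A_x=P\setminus O,\qquad B_x=V(x)\cup Q .
\]
The set $B_x$ is obtained from $P$ by removing the other pockets of $x$,
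so both sets are regions. Moreover, $A_x\cap B_x\subseteq V(x)$.

We claim that each of these regions contains $g_2$ for all left solutions
or for all right solutions, and that we can tell which in $O(n)$ time.
This proves the lemma. Indeed, we assign each of the $O(\log n)$ regions
to a side for which the claim holds, and let $\Omega^-$ and $\Omega^+$ be
the intersections of the regions on the two sides. Then
$\Omega^-\cap\Omega^+\subseteq\bigcap_{x\in X}V(x)=\emptyset$.

\medskip\noindent\emph{The region $A_x$.}
Since $z\in O\cap K$, the pocket $O$ is not free. If it is full, then
$g_2\in A_x$ for all $W$-solutions. If it is partial, then $D(O)$ contains
the positions on $E_h$ close to $z$, because $O$ is open. By
Lemma~\ref{lem:prefix}, $D(O)$ contains the positions of all left
solutions if $O$ is earlier, and those of all right solutions if $O$ is
later. The claim follows from~\eqref{eq:forced}.

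\medskip\noindent\emph{The region $B_x$.}
Call a $W$-solution \emph{bad} if neither of its guards lies in $Q$. A
solution that is not bad has $g_2\in B_x$: either $g_2\in Q$, or
$g_1\in Q$ and then $g_2$ must see $x$. It therefore suffices to find a
side that has no bad solution.

Let $Y$ be obtained from $P$ by removing the full special pockets. It
contains $g_2$ by (S1). It is disjoint from $K$, because the special
pockets cover $P$ and each of them is free or full. The set $Y\setminus Q$
is convex and is defined by at most four pockets. If it is empty, then no
solution is bad. Otherwise we find a point $y\in Y\setminus Q$ on one of
the windows of these pockets. For a bad solution, the set
\[
\Gamma=\bigl(\pi(g_1,g_2)\setminus\{g_1\}\bigr)\cup(Y\setminus Q)
\]
is connected and contains $y$. It avoids $K$ by (S2), and it avoids $Q$
because $P\setminus Q$ is convex.

Since $z\in Q$, the pocket $Q$ contains the segment $p_hz$ or the segment
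$zq_h$. Suppose first that it contains $p_hz$, and put
\[
U=(O_1\cup\cdots\cup O_{h-1})\setminus O_h,\qquad
U'=O_h\cup\cdots\cup O_r .
\]
By Lemma~\ref{lem:order}(b), these two sets partition $P\setminus K$. The
set $U'$ is open. By Lemma~\ref{lem:order}(a), we have
$U\cap s_h\subseteq Q$. So $U\setminus Q$ avoids the closure $O_h\cup s_h$
of $O_h$, and it is open in $P\setminus Q$. Hence $\Gamma\subseteq U$ or
$\Gamma\subseteq U'$.

Let $i$ be the index of the bad solution. If $i>h$, then
$\Gamma\subseteq U'$ by (S2). If $i<h$, then the points of
$\pi(g_1,g_2)\setminus\{g_1\}$ close to $g_1$ lie in $O_i\setminus O_h$,
by (S2) and Lemma~\ref{lem:pocket}(d). So $\Gamma\subseteq U$. The case
$i=h$ does not occur, as $E_h\subseteq p_hz\subseteq Q$. Consequently, no
right solution is bad if $y\in U$, and no left solution is bad if
$y\in U'$.

Now suppose that $Q$ contains $zq_h$, and put
\[
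U=(O_{h+1}\cup\cdots\cup O_r)\setminus O_h,\qquad
U'=O_1\cup\cdots\cup O_h .
\]
The same argument shows that $\Gamma\subseteq U$ if $i>h$, and that
$\Gamma\subseteq U'$ if $i\le h$. So no left solution is bad if $y\in U$,
and no right solution is bad if $y\in U'$.

In both cases, we decide whether $y\in U$ by $O(n)$ constant-time tests.
\end{proof}

Two disjoint regions can share only a few of the windows that bound them.

\begin{lemma}\label{lem:share}
Let $\Omega_1$ and $\Omega_2$ be disjoint closed convex sets. At most four
essential pockets avoid $\Omega_1\cup\Omega_2$ and have a window that
meets both sets.
\end{lemma}
\begin{proof}
For each such pocket, take the subsegment of its window that joins
$\Omega_1$ to $\Omega_2$ and whose relative interior avoids both sets.
Call it a \emph{link}. By Lemma~\ref{lem:pocket}(a), every link avoids all
the pockets under consideration. So two links cannot cross, and two links
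whose relative interiors meet are collinear and hence equal. By
Lemma~\ref{lem:pocket}(d), a link belongs to at most one pocket on each of
its two sides.

Five pockets would thus give three links with disjoint relative interiors.
Join their ends by a tree in $\Omega_1$ and a tree in $\Omega_2$. This
yields three internally disjoint paths between two points. One of them
runs inside the Jordan curve formed by the other two. Let $O$ be a pocket
whose link is on this path. The pocket $O$ is connected, avoids the curve,
and has points next to the link, so it lies inside the curve. But $O$
contains points of $\bd P$, and no such point lies inside a closed curve
drawn in $P$.
\end{proof}

\subsection{Finding Candidate Pairs}
Build a balanced binary tree whose leaves are, in order, the nondegenerate
segments $E_i$ with $O_i\in L_1(W)$. It has $O(m)$ nodes and depth
$O(j+1)$. For a node $u$, let $\Pi_u$ be the set of positions on the
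segments below $u$. A pocket $O\in L_2(W)$ is \emph{forced} at $u$ if
$\Pi_u\subseteq D(O)$. It is \emph{undecided} at $u$ if $D(O)$ contains
some but not all positions of $\Pi_u$.

We assign a region $\Omega_u$ to each node, from the top down. At the
root, we remove the forced pockets from $P$. At an internal node $u$, we
apply Lemma~\ref{lem:split} to the last segment $E_h$ below the left
child. The left child receives $\Omega_u\cap\Omega^-$ and the right child
receives $\Omega_u\cap\Omega^+$. From each of these we then remove the
pockets that are forced at that child. By~\eqref{eq:forced} and
Lemma~\ref{lem:split},
\begin{equation}\label{eq:invariant}
g_2\in\Omega_u\quad\text{for every $W$-solution whose position is in
$\Pi_u$.}
\end{equation}

Let $C_u$ consist of the pockets that are undecided at $u$, and the
pockets that are forced at $u$ and whose windows meet $\Omega_u$. For each
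leaf $u$, with segment $E_i$, and each $O\in C_u$, we call $(s_i,s(O))$ a
\emph{candidate pair} of $W$.

\begin{lemma}\label{lem:candidates}
For every $W$-solution, $(s(O'),s(O''))$ is a candidate pair of $W$. There
are $O(m(j+1))$ candidate pairs of $W$, and they can be listed in
$O(mn\log^2 n)$ time.
\end{lemma}
\begin{proof}
Let $u$ be the leaf that contains the position of the solution. By (S3),
this position is in $D(O'')$, so $O''$ is forced or undecided at $u$. By
(S3) and~\eqref{eq:invariant}, $s(O'')$ meets $\Omega_u$ in $g_2$. Hence
$O''\in C_u$.

Let $f_u$ and $d_u$ be the numbers of forced and undecided pockets in
$C_u$. By Lemma~\ref{lem:prefix}, a pocket is undecided at no more than
one node of each depth. So the sum of $d_u$ over all nodes is
$O(m(j+1))$.

Let $v$ and $w$ be the children of $u$. A pocket that is forced at a child
is forced or undecided at $u$. If it is undecided at $u$, then it is
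forced at no more than one child. If it is forced at $u$, then it avoids
both $\Omega_v$ and $\Omega_w$, which are disjoint subsets of $\Omega_u$.
By Lemma~\ref{lem:share}, at most four such pockets are in both $C_v$ and
$C_w$. Therefore
\[
f_v+f_w\le f_u+d_u+4 .
\]
At the root we have $f_u=O(m)$. Summing the inequality, we find that the
lists $C_u$ have total size $O(m(j+1))$ over the leaves, and also over the
nodes of any one depth. This bounds the number of candidate pairs.

Computing the segments $E_i$ for $O_i\in L_1(W)$, testing their endpoints,
and applying Lemma~\ref{lem:split} take $O(mn\log n)$ time in total. The
list of a child is contained in the list of its parent, and so are the
pockets that are newly forced at the child. We spend $O(n)$ time per entry
to determine its status, to update the region, and to intersect its window
with the region. Over all nodes there are $O(m(j+1)^2)$ entries, so this
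takes $O(mn\log^2 n)$ time.
\end{proof}

\subsection{Testing the Candidate Pairs}
We can now state the whole algorithm. We compute the essential pockets and
apply Lemma~\ref{lem:triple}. If one guard is not enough, we apply
Theorem~\ref{thm:fixed} to every breakpoint. Then, for every range $W$, we
test the endpoints of the segments $E_i$ with $O_i\in L_1(W)$, list the
candidate pairs of $W$, and apply Theorem~\ref{thm:pair} to each of them.
We stop as soon as we find a guarding pair. If we find none, we report
that two guards are not enough.

\begin{theorem}\label{thm:main}
Given a simple polygon with $n$ vertices, we can find two points that
together see the whole polygon, or decide that there are none, in
$O(n^2 2^{\alpha(n)}\log^3 n)$ time and $O(n\log n)$ space.
\end{theorem}
\begin{proof}
Every pair returned by the subroutines is a guarding pair. Conversely,
suppose that a guarding pair exists and that one guard is not enough. By
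Lemma~\ref{lem:range}, either a breakpoint belongs to a guarding pair, or
there is a $W$-solution for some range $W$. In the first case, the test of
that breakpoint succeeds. In the second case, either an endpoint test for
$W$ succeeds, or the solution lies on a candidate pair of $W$ by
Lemma~\ref{lem:candidates}. Theorem~\ref{thm:pair} then finds a guarding
pair.

The preprocessing and the tests of the breakpoints take $O(n^2\log n)$
time. There are $O(\log n)$ levels, and level $j$ has $O(n/2^j)$ ranges.
By Lemma~\ref{lem:candidates}, there are $O(n\log^2 n)$ candidate pairs in
total, and they are listed in $O(n^2\log^3 n)$ time. Each is tested in
$O(n2^{\alpha(n)}\log n)$ time, which gives the time bound.

We handle one range at a time, traverse its tree depth first, and test
each candidate pair when it is produced. Thus we store $O(\log n)$ regions
and lists of size $O(n)$ each, and envelopes of total size
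$O(n2^{\alpha(n)})$.
\end{proof}

\end{document}
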